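\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ahat}{\widehat{\mathcal{A}}}
\newcommand{\ctyp}{c_{\mathrm{typ}}}

\begin{document}

\title[Online Selection of All Patterns]{The Online Selection of All Patterns of Length $k$ from a Random Sample Takes $(c_+ + o(1))\,k^2\log k$ Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Independent uniform random variables are revealed one at a time, and for each of the $k!$ permutations of length $k$ one must select online a subsequence with that pattern. We show that the least expected time to complete all of the selections is $(c_+ + o(1))k^2\log k$, where $c_+=0.505\ldots$ is the constant that governs the slowest single pattern. This answers the online universality question of \citet{ADT}. The upper bound is attained by adaptive acceptance intervals that shrink as a deadline approaches, and the lower bound holds for arbitrary policies. We also answer their question about the sharpness of the threshold for a single pattern.
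\end{abstract}

\maketitle

\section{Introduction}

A decision maker who embeds a permutation $\pi$ of $\{1,\ldots,k\}$ \emph{online} is shown independent random variables $X_1,X_2,\ldots$, uniform on $[0,1]$, and must choose times $\tau_1<\tau_2<\cdots<\tau_k$ such that
\begin{equation}\label{eq:embed}
X_{\tau_i}<X_{\tau_j}\quad\text{if and only if}\quad \pi(i)<\pi(j).
\end{equation}
Each $\tau_j$ must be a finite stopping time for the $\sigma$-fields $\F_t=\sigma\{X_0,X_1,\ldots,X_t\}$, where $X_0$ is an independent source of auxiliary randomness. We call such a sequence a \emph{policy} for the \emph{pattern} $\pi$. We write $T_\pi=\tau_k$ for its completion time, and we let $\beta(\pi)$ be the infimum of $\E[T_\pi]$ over all policies for $\pi$.

The study of the increasing pattern goes back to \citet{SS}, who maximized the number of selections from a sample of fixed size. \citet{AMS} turned to the completion time, and they found that $\beta(12\cdots k)\sim k^2/2$. General patterns were taken up by \citet{ADT}, who gave a recursion for $\beta(\pi)$. They proved that the limit
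\begin{equation}\label{eq:cplus}
c_+=\lim_{k\to\infty}k^{-2}\max_{\pi\in S_k}\beta(\pi)
\quad\text{exists, and}\quad 0.50547\le c_+\le 0.50568,
\end{equation}
where $S_k$ is the set of all patterns of length $k$.

Our concern is the time that it takes to embed \emph{every} pattern. A \emph{portfolio} for a family $\Q\subseteq S_k$ consists of one policy for each $\pi\in\Q$. All of these policies run on the same observations, they may be coordinated in any way, and one observation may be selected by many of them. The \emph{online universality time} is
$$
u_k=\inf \E\Big[\max_{\pi\in S_k}T_\pi\Big],
$$
where the infimum is over all portfolios for $S_k$.

The offline version of this problem asks when $X_1,\ldots,X_n$ contains all patterns of length $k$, and it was raised by Alon \citep[see][]{Arratia}. He also observed that $n=O(k^2\log k)$ suffices. The argument, which is sketched by \citet{HK}, reserves a fixed interval for each value of the pattern and selects greedily, so it works online as well. \citet{HK} lowered the offline bound to $2000k^2\log\log k$ by running several greedy searches and keeping one that succeeds, a choice that requires hindsight.

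For the online problem, these results leave the range
$$
(c_+-o(1))k^2\le u_k\le O(k^2\log k).
$$
\citet{ADT} asked for the asymptotics of $u_k/k^2$, and they suspected that this ratio diverges. We determine the asymptotics, including the leading constant. All logarithms are natural.

\begin{theorem}[Online Universality]\label{th:main}
As $k\to\infty$ one has
$$
u_k=(c_++o(1))\,k^2\log k .
$$
Moreover, for each $\varepsilon>0$ there are portfolios for $S_k$ that finish by time $(c_++\varepsilon)k^2\log k$ with probability $1-o(1)$, and for large $k$ no portfolio for $S_k$ finishes by time $(c_+-\varepsilon)k^2\log k$ with probability greater than $e^{-k}$.
\end{theorem}

For the increasing pattern, hindsight is worth only a constant factor in time. Theorem \ref{th:main} and the bound of \citet{HK} show that for universality it is worth a factor of order at least $\log k/\log\log k$.

\citet{ADT} also asked whether $\beta(\pi)$ is a sharp threshold for a single pattern. They showed that the optimal policy finishes near $\beta(\pi)$ with high probability, but for an arbitrary policy their bound was $\P(T_\pi\le(1-\delta)\beta(\pi))\le1-\delta$. One of our tools gives the missing estimate.

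\begin{theorem}[Sharp Threshold for One Pattern]\label{th:sharp}
For every $\pi\in S_k$, every policy for $\pi$, and every $0<\rho\le1$, one has
$$
\P\big(T_\pi\le\beta(\pi)-4\rho k^2\big)\le e^{-\rho^3k}.
$$
\end{theorem}

They proved that $\min_{\pi\in S_k}\beta(\pi)\ge(1/4-o(1))k^2$, so the choice $\rho=k^{-1/4}$ answers their question in the affirmative.

Our upper bound parallels the analysis of the increasing pattern by \citet{AWX}. They derive acceptance intervals from a tractable approximation of the value function, recompute the intervals as the state and the time change, and bound the one-step residual uniformly over all states, so that the total loss is a telescoping sum. Uniformity is what a portfolio needs, since among $k!$ patterns some will be driven into the worst states. The approximation that we use is a perturbation of the potential function of \citet{ADT}.

Section \ref{se:policy} defines the policies and deduces Theorem \ref{th:main} from two bounds that track each pattern separately. The upper bound is proved in Section \ref{se:upper}. Section \ref{se:weights} develops the estimates for arbitrary policies, and Section \ref{se:completion} uses them to finish the proofs of the lower bound and of Theorem \ref{th:sharp}. Section \ref{se:conclusions} treats typical patterns and lists some open problems.

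\section{Policy $\Ahat_\pi$ and its Potential Function}\label{se:policy}

For a nonempty pattern $S$ of length $|S|$, let $L$ and $R$ be the patterns formed by the entries that are below and above the first entry of $S$. The recursion of \citet{ADT} states that $\beta(\emptyset)=0$ and
\begin{equation}\label{eq:bellman}
\beta(S)=\min_{0\le a<b\le1}\frac{1}{b-a}\Big\{1+\int_a^b\Big(\frac{\beta(L)}{z}+\frac{\beta(R)}{1-z}\Big)dz\Big\}.
\end{equation}
Here and below, a term that belongs to an empty pattern is zero. The next lemma collects what we need from \eqref{eq:bellman}. The integral identity and the bounds \eqref{eq:sqrt} are also due to \citet{ADT}, and we include the short proof.

\begin{lemma}[One-Step Gain]\label{lm:gain}
For a nonempty pattern $S$ one has
\begin{equation}\label{eq:sqrt}
0\le \beta(S)^{1/2}-\beta(L)^{1/2}-\beta(R)^{1/2}\le1\quad\text{and}\quad \beta(S)\le|S|^2 .
\end{equation}
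For each $H>0$, the function
\begin{equation}\label{eq:f}
f(z)=\frac{\beta(S)}{H}-\frac{\beta(L)}{z}-\frac{\beta(R)}{H-z},\qquad 0<z<H,
\end{equation}
is concave, and it satisfies $\int_0^Hf_+(z)\,dz=1$ and $f\le2|S|/H$.
\end{lemma}

\begin{proof}
Put $p=\beta(L)^{1/2}+\beta(R)^{1/2}$. The integrand in \eqref{eq:bellman} is at least $p^2$ by the Cauchy--Schwarz inequality, so $\beta(S)\ge p^2$. If $a=\beta(L)^{1/2}/(p+1)$ and $b=a+1/(p+1)$, then the integrand is at most $p(p+1)$ on $(a,b)$, so $\beta(S)\le(p+1)^2$. Induction on $|S|$ completes the proof of \eqref{eq:sqrt}.

By scaling, it is enough to study $f$ when $H=1$. Concavity is clear, and $f\le(p+1)^2-p^2\le2|S|$. Equation \eqref{eq:bellman} says that the largest integral of $f$ over an interval equals one. Since $\{f>0\}$ is an interval, this largest integral is $\int f_+$.
\end{proof}

We refer to the period $\tau_{j-1}<t\le\tau_j$ as \emph{step} $j$, where $\tau_0=0$. When step $j$ begins, the values already selected cut $(0,1)$ into \emph{gaps}, and \eqref{eq:embed} assigns each remaining entry of $\pi$ to one gap. The entries assigned to a gap $(a_S,b_S)$ form a pattern $S$ that we call a \emph{group}. For $\theta=\rho$ or $\theta=-\rho$, where $\rho>0$, we define the \emph{potential}
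$$
\Psi^\theta=\sum_{S}\frac{\beta(S)}{b_S-a_S+\theta|S|/k},
$$
where the sum is over the nonempty groups. The case $\theta=0$ would give the potential of \citet{ADT}. A negative $\theta$ holds back a little room for each remaining entry, and it will serve for the upper bound. A positive $\theta$ grants each entry a little extra room, and it will serve for the lower bound.

Entry $j$ is the first entry of its group $S$. Let $(a,b)$ be the gap of $S$. For $y\in(a,b)$ put
\begin{equation}\label{eq:Hz}
H=b-a+\theta|S|/k\qquad\text{and}\qquad z=y-a+\theta|L|/k .
\end{equation}
Selecting $y$ replaces $S$ by the groups $L$ and $R$, and it lowers the potential by the \emph{gain}
\begin{equation}\label{eq:g}
g_j(y)=\frac{\beta(S)}{H}-\frac{\beta(L)}{z}-\frac{\beta(R)}{H-\theta/k-z}.
\end{equation}
The potential starts at $\beta(\pi)/(1+\theta)$ and ends at zero. As long as the denominators stay positive, we therefore have
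\begin{equation}\label{eq:telescope}
\sum_{j=1}^kg_j(X_{\tau_j})=\frac{\beta(\pi)}{1+\theta}.
\end{equation}

From now on, except in the proof of Theorem \ref{th:sharp}, we fix $0<\rho<1/10$ and take $k$ large in terms of $\rho$. The letter $C$ denotes constants that depend only on $\rho$, and we put
$$
w=2/(\rho k).
$$
A \emph{profile} is a unimodal function $d:[0,1]\to[0,2k/\rho]$ that vanishes outside an interval of length $1/(\rho k)$. Up to a small error, there are only $O(k)$ profiles.

\begin{lemma}[Rounding of Profiles]\label{lm:round}
There is a family $\D$ of at most $Ck$ step functions $D:[0,1]\to[0,3k/\rho]$, each vanishing outside an interval of length $w$, with the following property. Each profile $d$ has roundings $d^-,d^+\in\D$ such that
$$
d^-\le d\le d^+\qquad\text{and}\qquad\int_0^1(d^+-d^-)\le\rho .
$$
If $d\equiv0$, then $d^+\equiv0$.
\end{lemma}

\begin{proof}
Cut $[0,1]$ into $\lceil8k/\rho^2\rceil$ cells of equal length $\ell$, and put $h=\rho^2k/8$. Let $\D$ consist of the functions that are constant on cells, whose values are multiples of $h$ in $[0,3k/\rho]$, and that vanish outside a run of consecutive cells of total length at most $w$. A run has at most $C$ cells and each cell has at most $C$ possible values, so $|\D|\le Ck$.

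On each cell, let $d^+$ be the supremum of $d$ rounded up to a multiple of $h$, and let $d^-$ be the infimum rounded down. Both vanish outside a run of length at most $1/(\rho k)+2\ell\le w$, so both belong to $\D$. By unimodality, the oscillations of $d$ on the cells add up to at most $4k/\rho$. Hence $\int(d^+-d^-)\le4k\ell/\rho+2hw\le\rho$.
\end{proof}

We can now define policy $\Ahat_\pi$. It uses $\theta=-\rho$, and it keeps the denominators in $\Psi^{-\rho}$ positive. At the beginning of step $j$, take $H>0$ and the coordinate $z$ from \eqref{eq:Hz}, and take $f$ from \eqref{eq:f}. We define a function $d_j$ of $y$ according to three regimes, and we set it to zero wherever it is not specified.
\begin{itemize}
\item \emph{Narrow regime.} If the interval $\{f\ge k/\rho\}$ is nonempty, let $z'$ be its midpoint, and set $d_j=k/\rho$ for $z'\le z\le z'+\rho/k$.
\item \emph{Wide regime.} Otherwise, if the interval $\{f>0\}$ is longer than $1/(\rho k)$, set $d_j=\rho k$ for $z$ in its central subinterval of length $1/(\rho k)$.
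\item \emph{Regular regime.} In all other cases, set $d_j=f_+(z)$ for $0<z<H$.
\end{itemize}
In each regime $d_j$ is a profile, and $\int d_j=1$. If $d_j(y)>0$, then $0<z<H+\rho/k$, so $y$ lies in the correct gap and its selection keeps the denominators positive.

Next, put
$$
\Lambda=(1+4\rho)\log k\qquad\text{and}\qquad B=k\lceil3\Lambda/\rho\rceil .
$$
Step $j$ consists of \emph{attempts}, the first of which starts at the least multiple of $k$ that is at least $\tau_{j-1}$. An attempt that starts at time $s$ selects the first $X_t$ with $t>s$ such that
\begin{equation}\label{eq:accept}
t-s\le\Lambda\,d_j^-(X_t).
\end{equation}
If no $t\le s+B$ satisfies \eqref{eq:accept}, then the attempt \emph{fails}, and a new attempt starts at time $s+B$.

To see where \eqref{eq:accept} comes from, think of $\Lambda\Psi^{-\rho}$ as the time still budgeted for the pattern. An observation is acceptable when the time spent waiting for it is covered by the drop in this budget. The acceptance interval thus shrinks as the wait goes on, and it sweeps out a region of area about $\Lambda$ in the $(t,y)$-plane. This region contains no observation with probability about $e^{-\Lambda}$. At a given starting time there are $O(k)$ possible regions, so all of them are likely to be occupied once $\Lambda$ exceeds $\log k$ by a constant factor. The next theorem confirms this, and it shows that no coordination among the policies can do better.

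\begin{theorem}[Simultaneous Bounds]\label{th:bounds}
Let $0<\varepsilon<1$ and $\rho=\varepsilon/10$, and let $k$ be large in terms of $\varepsilon$. The policies $\Ahat_\pi$ satisfy
\begin{equation}\label{eq:upper}
\E\Big[\max_{\pi\in S_k}\big\{T_\pi-(\beta(\pi)+\varepsilon k^2)\log k\big\}_+\Big]\le k^{2-\rho}.
\end{equation}
Conversely, if $\Q\subseteq S_k$ and $|\Q|\ge k^{(1-\rho^3/2)k}$, then every portfolio for $\Q$ satisfies
\begin{equation}\label{eq:lower}
\P\big(T_\pi\le(\beta(\pi)-\varepsilon k^2)\log k\ \text{ for all }\pi\in\Q\big)\le e^{-k}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main} from Theorem \ref{th:bounds}]
The upper bounds follow from \eqref{eq:cplus}, \eqref{eq:upper}, and Markov's inequality. For the lower bounds we need a large family of slow patterns.

Fix $m$ so large that $1/(m+1)<\rho^3/2$ and some $\sigma\in S_m$ has $\beta(\sigma)>(c_+-\varepsilon)(m+1)^2$. Let $r=\lfloor k/(m+1)\rfloor$, and consider the $r$ blocks of values
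$$
\{(i-1)(m+1)+1,\ \ldots,\ (i-1)(m+1)+m\},\qquad 1\le i\le r.
$$
Let $\Q$ consist of the patterns that begin with the $k-rm$ values outside the blocks, in increasing order, and in which each block appears with pattern $\sigma$. The blocks may be interleaved freely, so
$$
|\Q|=\frac{(rm)!}{(m!)^r}\ge k^{(1-\rho^3/2)k}\qquad\text{for large }k.
$$
By \eqref{eq:sqrt}, the sum of $\beta(S)^{1/2}$ over the groups never increases when a group is split. After $k-rm$ steps the groups are $r$ copies of $\sigma$. Hence, for large $k$, each $\pi\in\Q$ has $\beta(\pi)\ge r^2\beta(\sigma)\ge(c_+-\varepsilon)k^2$. By \eqref{eq:lower}, any portfolio finishes by time $(c_+-2\varepsilon)k^2\log k$ with probability at most $e^{-k}$. Since $\varepsilon$ is arbitrary, this gives both lower bounds in Theorem \ref{th:main}.
\end{proof}

\section{A Simultaneous Upper Bound}\label{se:upper}

Here we prove \eqref{eq:upper}. The first task is to bound the residual $d_j-g_j$ in a way that does not depend on the state. With $\theta=-\rho$, a comparison of \eqref{eq:f} and \eqref{eq:g} shows that
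$$
g_j(y)\ge f(z')\qquad\text{whenever } 0<z'<H\text{ and }z'\le z\le z'+\rho/k .
$$
Suppose that $d_j(y)>0$. In the narrow and regular regimes, this inequality gives $d_j(y)\le g_j(y)$. In the wide regime, it gives $g_j(y)>0$, while $d_j(y)=\rho k$. Thus in all three regimes
\begin{equation}\label{eq:residual}
d_j(y)-g_j(y)\le\rho k\qquad\text{whenever }d_j(y)>0 .
\end{equation}

By \eqref{eq:accept} and \eqref{eq:residual}, the successful attempt in step $j$ lasts at most $\Lambda\{g_j(X_{\tau_j})+\rho k\}$. Fewer than $k$ observations precede the first attempt of a step. If $N_\pi$ is the total number of failed attempts, then \eqref{eq:telescope} and $\beta(\pi)\le k^2$ give
\begin{equation}\label{eq:pathwise}
T_\pi\le\Lambda\Big\{\frac{\beta(\pi)}{1-\rho}+\rho k^2\Big\}+k^2+BN_\pi
\le(\beta(\pi)+10\rho k^2)\log k+BN_\pi .
\end{equation}

It remains to bound $N_\pi$ for all patterns at once. Call a time $s$ \emph{bad} if there is a $D\in\D$ with $\int D\ge1-\rho$ such that $i>\Lambda D(X_{s+i})$ for all $1\le i\le B$. Since $\int d_j^-\ge1-\rho$, an attempt can fail only if it starts at a bad time. For one such $D$, the probability of the event in question is
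$$
\prod_{i=1}^B\big(1-|\{\Lambda D\ge i\}|\big)\le\exp\Big(-\int\lfloor\Lambda D\rfloor\Big)\le e^{-\Lambda(1-\rho)+w}\le2k^{-1-2\rho},
$$
where $|\cdot|$ denotes Lebesgue measure and we used $\Lambda D\le B$. The probability $p$ that a given time is bad is therefore at most $Ck^{-2\rho}$. In particular, each attempt succeeds with conditional probability at least $1/2$, so the stopping time $T=\max_\pi T_\pi$ has a finite mean.

The failed attempts of any one policy start at distinct multiples of $k$ that are smaller than $T$. Hence, for every $\pi$,
$$
BN_\pi\le V:=B\sum_{i\ge0}\1(ik\text{ is bad})\,\1(T>ik).
$$
The event $\{T>ik\}$ belongs to $\F_{ik}$, and the event that $ik$ is bad is independent of $\F_{ik}$. Also, \eqref{eq:pathwise} implies $T\le2k^2\log k+V$. It follows that
$$
\E[V]\le Bp\,\{\E[T]/k+1\}\le Ck^{-2\rho}(\log k)\{3k^2\log k+\E[V]\}.
$$
Since $\E[V]$ is finite, we obtain $\E[V]\le k^{2-\rho}$ for large $k$. Together with \eqref{eq:pathwise}, this proves \eqref{eq:upper}.

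\section{Gains and Weights for an Arbitrary Portfolio}\label{se:weights}

For the rest of the proof we take $\theta=\rho$, and we consider arbitrary policies. A policy is slow if each of its selections comes too late to be paid for by its gain. We will attach a weight to each pattern, and we will discard the pattern when an observation with a large gain arrives too early. The difficulty is that the policies could all be waiting for the same values, in which case one observation would discard all of them. We protect the patterns against such values, and then we show that the protection is seldom used.

\subsection{The Gains of an Arbitrary Policy}

In step $j$ of a policy, let $g_j$ be the gain \eqref{eq:g} on the current gap $(a,b)$. With $\theta=\rho>0$ we have $0<z<H$ and $g_j(y)\le f(z)$, and we also have $H\ge\rho|S|/k$. Thus $g_j$ is concave, and Lemma \ref{lm:gain} gives
\begin{equation}\label{eq:gainbounds}
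\int_a^b(g_j)_+\le1\qquad\text{and}\qquad g_j\le2k/\rho .
\end{equation}
These two bounds hold for all $\rho>0$ and all $k\ge1$.

By \eqref{eq:gainbounds}, the interval $\{g_j>\rho k\}$ has length at most $1/(\rho k)$. The function that equals $(g_j-\rho k)_+$ on $(a,b)$ and vanishes elsewhere is therefore a profile. We let $D_j\in\D$ be its upper rounding from Lemma \ref{lm:round}. Then $D_j$ is determined at time $\tau_{j-1}$, and
\begin{equation}\label{eq:Dj}
D_j\ge g_j-\rho k\ \text{ on }(a,b)\qquad\text{and}\qquad\int_0^1D_j\le1+\rho .
\end{equation}

For a nonzero $D\in\D$, put $c(D)=\inf\{y:D(y)>0\}$, and define
$$
\kappa(D,y)=\exp(-k|y-c(D)|).
$$
We also set $\kappa(0,y)=1$. A policy is free to select values far from the support of $D_j$, but the next lemma limits how much it can do so.

\begin{lemma}[Selections Stay Near the Profiles]\label{lm:near}
For every policy one has, almost surely,
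$$
\prod_{j=1}^k\kappa(D_j,X_{\tau_j})\ge e^{-12k/\rho^3}.
$$
\end{lemma}

\begin{proof}
Suppose that $D_j\ne0$. Then there is a $y_0\in(a,b)$ with $g_j(y_0)>\rho k$, and $|y_0-c(D_j)|\le w$. Take $y\in(a,b)$ with $|y-y_0|>w$, and let $y_1$ be the point between $y_0$ and $y$ at distance $w$ from $y_0$. If $g_j(y_1)>\rho k/2$, then concavity gives $\int(g_j)_+>w\rho k/2=1$, contrary to \eqref{eq:gainbounds}. Hence $g_j(y_0)-g_j(y_1)>\rho k/2$, and concavity now gives
$$
g_j(y)\le\frac{2k}{\rho}-\frac{\rho^2k^2}{4}|y-y_0| .
$$
Whether or not $|y-y_0|>w$, we conclude that
$$
-\log\kappa(D_j,y)\le\frac4\rho+\frac{4}{\rho^2k}\Big\{\frac{2k}{\rho}-g_j(y)\Big\}\qquad\text{for all }y\in(a,b).
$$
The right-hand side is positive, so this also holds when $D_j=0$. We now take $y=X_{\tau_j}$ and sum over $j$. The gains have a nonnegative sum by \eqref{eq:telescope}, so the total is at most $4k/\rho+8k/\rho^3\le12k/\rho^3$.
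\end{proof}

\subsection{The Total Weight}

Fix a portfolio for a nonempty family $\Q\subseteq S_k$, and put
$$
\lambda=(1-2\rho)\log k,\qquad\delta=1/\log k,\qquad n=\lfloor k^2\log k\rfloor .
$$
If time $t$ belongs to step $j$ of the policy for $\pi$, we define the set of \emph{early values}
$$
I_t(\pi)=\{y\in[0,1]:t-\tau_{j-1}\le\lambda D_j(y)\}.
$$
For $t>T_\pi$ we set $I_t(\pi)=\emptyset$. The set $I_t(\pi)$ is determined by $\F_{t-1}$, and $|I_t(\pi)|\le w$. By \eqref{eq:Dj},
\begin{equation}\label{eq:area}
\sum_{\tau_{j-1}<t\le\tau_j}|I_t(\pi)|\le\lambda(1+\rho)\qquad\text{for each }j.
\end{equation}

We define \emph{weights} $M_t(\pi)$ recursively, starting from $M_0(\pi)=1$, and we write $Z_t=\sum_{\pi\in\Q}M_t(\pi)$. Given the weights at time $t-1$, let
$$
q_t(y)=\frac{1}{Z_{t-1}}\sum_{\pi\in\Q}M_{t-1}(\pi)\,\1(y\in I_t(\pi)),
$$
and let $\Gamma_t=\{y:q_t(y)>\delta\}$ be the set of \emph{crowded values}. Since $\int q_t\le w$, we have
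\begin{equation}\label{eq:crowded}
|\Gamma_t|\le w\log k .
\end{equation}
We then set
\begin{equation}\label{eq:weights}
K_t(\pi)=I_t(\pi)\setminus\Gamma_t\qquad\text{and}\qquad
M_t(\pi)=M_{t-1}(\pi)\,\frac{\1(X_t\notin K_t(\pi))}{1-|K_t(\pi)|}.
\end{equation}
The sets $\Gamma_t$ and $K_t(\pi)$ are determined by $\F_{t-1}$, so each weight is a martingale. No observation can discard more than a fraction $\delta$ of the total weight. Thus $Z_t>0$ for all $t$, and the recursion is well defined.

The next estimate follows a principle from the theory of directed polymers, where the decay of a normalized partition function is controlled by the overlap of two replicas \citep{CH,CSY}. In our setting the overlap is small by construction.

\begin{lemma}[Persistence of the Total Weight]\label{lm:total}
One has
$$
\P\big(Z_n\le|\Q|\,e^{-(8/\rho+2)k}\big)\le e^{-2k}.
$$
\end{lemma}

\begin{proof}
Let $\xi_t=Z_t/Z_{t-1}-1$, so that $\E[\xi_t\mid\F_{t-1}]=0$. Let $p_t$ equal $q_t$ outside $\Gamma_t$ and zero on $\Gamma_t$. Then $p_t\le\delta$ and $\int p_t\le w$, and \eqref{eq:weights} gives
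$$
-p_t(X_t)\le\xi_t\le(1-w)^{-1}-1\le2w .
$$
Hence $\E[\xi_t^2\mid\F_{t-1}]\le\delta w+4w^2\le2\delta w$ for large $k$. For $x\ge-1/2$ one has $(1+x)^{-1}\le1-x+2x^2$, and therefore
$$
\E[Z_{t-1}/Z_t\mid\F_{t-1}]\le1+4\delta w .
$$
Iterating this bound, we find that $\E[Z_0/Z_n]\le e^{4\delta wn}\le e^{8k/\rho}$. Since $Z_0=|\Q|$, Markov's inequality completes the proof.
\end{proof}

\subsection{The Weight of the Patterns with Many Crowded Steps}

We say that step $j$ of a policy is \emph{crowded} if $X_{\tau_j}\in\Gamma_{\tau_j}$. Let $Y$ be the sum of $M_n(\pi)$ over those $\pi\in\Q$ that have $T_\pi\le n$ and more than $\rho^2k$ crowded steps. The next bound uses the fact that different patterns need different selection times. It is also the place where we need $\lambda$ to be smaller than $\log k$.

\begin{proposition}[Crowded Steps Bound]\label{pr:crowded}
One has
$$
\E[Y]\le k^{(1-\rho^3)k}\,(C\log^2k)^k .
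$$
\end{proposition}

\begin{proof}
A \emph{record} $r$ consists of deterministic times $0=t_0<t_1<\cdots<t_k\le n$, a set $J\subseteq\{1,\ldots,k\}$ with $|J|>\rho^2k$, and a function $G_j\in\D$ for each $j\notin J$. To each record we attach the random variable $W_r=\prod_{j=1}^kW_{r,j}$, where
$$
W_{r,j}=k^{1-\rho}\,\1(X_{t_j}\in\Gamma_{t_j})\qquad\text{for }j\in J,
$$
and
$$
W_{r,j}=\kappa(G_j,X_{t_j})\prod_{t_{j-1}<t\le t_j}\frac{\1(X_t\notin K_{r,t})}{1-|K_{r,t}|}\qquad\text{for }j\notin J.
$$
Here $K_{r,t}=\{y:t-t_{j-1}\le\lambda G_j(y)\}\setminus\Gamma_t$, which is determined by $\F_{t-1}$ and has measure at most $w$.

For a given outcome, each pattern counted in $Y$ has a record $r$. It is made of the selection times $t_j=\tau_j$, the set $J$ of crowded steps, and the functions $G_j=D_j$ of the other steps. The values $X_{t_1},\ldots,X_{t_k}$ determine the pattern, so distinct patterns have distinct records.

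We compare $M_n(\pi)$ with $W_r$ one step at a time. If $j\notin J$, then the factor that step $j$ contributes to $M_n(\pi)$ is exactly $W_{r,j}/\kappa(D_j,X_{\tau_j})$. If $j\in J$, then \eqref{eq:area} shows that this factor is at most
$$
\prod_{\tau_{j-1}<t\le\tau_j}(1-|K_t(\pi)|)^{-1}\le\exp\Big(\frac{\lambda(1+\rho)}{1-w}\Big)\le k^{1-\rho}=W_{r,j}.
$$
The second inequality holds for large $k$ because $(1-2\rho)(1+\rho)<1-\rho$. Since $\kappa\le1$, Lemma \ref{lm:near} now gives $M_n(\pi)\le e^{12k/\rho^3}W_r$. Consequently,
\begin{equation}\label{eq:records}
Y\le e^{12k/\rho^3}\sum_rW_r ,
\end{equation}
where the sum is over all records.

Next we fix a record. The variable $W_{r,j}$ is $\F_{t_j}$-measurable, and we bound its conditional mean given $\F_{t_{j-1}}$ by a constant. There are three cases.
\begin{itemize}
\item If $j\in J$, then by \eqref{eq:crowded} the conditional mean is at most $k^{1-\rho}w\log k\le Ck^{-\rho}\log k$.
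\item If $j\notin J$ and $G_j=0$, then $W_{r,j}=1$.
\item If $j\notin J$ and $G_j\ne0$, we condition first on $\F_{t_j-1}$. The terms that involve $X_{t_j}$ have conditional mean at most $(1-w)^{-1}\int_0^1\kappa(G_j,y)\,dy\le4/k$. Each earlier factor has mean one given its past, so the conditional mean of $W_{r,j}$ is at most $4/k$.
\end{itemize}
By successive conditioning, $\E[W_r]$ is at most the product of these $k$ constants.

For $j\notin J$, the sum of the constants over $G_j\in\D$ is at most $1+4|\D|/k\le C$. There are at most $2^k$ choices of $J$, and there are $\binom nk\le(ek\log k)^k$ choices of the times. Since $|J|>\rho^2k$, we obtain
$$
\sum_r\E[W_r]\le(ek\log k)^k\,2^k\,(C\log k)^k\,k^{-\rho^3k}.
$$
The proposition follows from this bound and \eqref{eq:records}.
\end{proof}

\section{Completion of the Proofs of the Lower Bounds}\label{se:completion}

\begin{proof}[Proof of \eqref{eq:lower}]
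Consider a pattern with $T_\pi\le n$, with $M_n(\pi)>0$, and with at most $\rho^2k$ crowded steps. Suppose that step $j$ is not crowded. Then $X_{\tau_j}$ lies neither in $\Gamma_{\tau_j}$ nor in $K_{\tau_j}(\pi)$, so it does not lie in $I_{\tau_j}(\pi)$. By \eqref{eq:Dj},
$$
\tau_j-\tau_{j-1}>\lambda D_j(X_{\tau_j})\ge\lambda\{g_j(X_{\tau_j})-\rho k\}.
$$
By \eqref{eq:gainbounds}, the gains of the crowded steps add up to at most $2\rho k^2$. We sum over the other steps, and we use \eqref{eq:telescope} and $\beta(\pi)\le k^2$ to get
\begin{equation}\label{eq:slow}
T_\pi\ge\lambda\Big\{\frac{\beta(\pi)}{1+\rho}-3\rho k^2\Big\}\ge(\beta(\pi)-6\rho k^2)\log k .
\end{equation}

Let $A$ be the event in \eqref{eq:lower}, and recall that $\varepsilon=10\rho$. On $A$, every $\pi\in\Q$ has $T_\pi\le n$ and violates \eqref{eq:slow}. Every pattern with positive weight at time $n$ must then have more than $\rho^2k$ crowded steps, so $Z_n=Y$ on $A$. Lemma \ref{lm:total}, Markov's inequality, and Proposition \ref{pr:crowded} now give
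$$
\P(A)\le e^{-2k}+\frac{e^{(8/\rho+2)k}\,\E[Y]}{|\Q|}\le e^{-2k}+k^{-\rho^3k/2}(C\log^2k)^k .
$$
For large $k$ this is at most $e^{-k}$. The proofs of Theorems \ref{th:bounds} and \ref{th:main} are complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Here $0<\rho\le1$ and $k\ge1$ are arbitrary. Let $\Psi_t$ be the value of $\Psi^\rho$ after the selections made up to and including time $t$, and put $\alpha=\rho^2/(2k)$. If $t$ belongs to step $j$, then $\Psi_{t-1}-\Psi_t\le(g_j)_+(X_t)$, where $(g_j)_+$ is taken to be zero outside the current gap. After time $T_\pi$ the potential stays at zero.

By \eqref{eq:gainbounds} we have $\alpha(g_j)_+\le\rho$ and $\int(g_j)_+\le1$. Since $e^x\le1+(1+\rho)x$ for $0\le x\le\rho$, it follows that
$$
\E\big[e^{\alpha(\Psi_{t-1}-\Psi_t)}\mid\F_{t-1}\big]\le1+(1+\rho)\alpha\le e^{(1+\rho)\alpha}.
$$
We may assume that $m=\lfloor\beta(\pi)-4\rho k^2\rfloor$ is nonnegative. On the event $\{T_\pi\le m\}$ we have $\Psi_0-\Psi_m=\beta(\pi)/(1+\rho)$. Markov's inequality and the bounds $m\le\beta(\pi)\le k^2$ then give
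$$
\P(T_\pi\le m)\le\exp\Big(\alpha\Big\{(1+\rho)m-\frac{\beta(\pi)}{1+\rho}\Big\}\Big)\le e^{-2\alpha\rho k^2}=e^{-\rho^3k}.\qedhere
$$
\end{proof}

\section{Connections and Observations}\label{se:conclusions}

The logarithmic factor in Theorem \ref{th:main} cannot be removed by giving up on a small set of patterns in advance. \citet{ADT} showed that there is a constant $\ctyp\in[0.48934,0.49967]$ such that, for each $\varepsilon>0$, all but $o(k!)$ patterns satisfy $|\beta(\pi)-\ctyp k^2|\le\varepsilon k^2$. By \eqref{eq:upper}, these patterns can all be embedded by time $(\ctyp+3\varepsilon)k^2\log k$ with high probability. On the other hand, any fixed family of at least $k!/2$ patterns contains at least $k!/3$ of them when $k$ is large. By \eqref{eq:lower}, such a family needs time $(\ctyp-2\varepsilon)k^2\log k$ with high probability.

The online threshold for almost all patterns is therefore $(\ctyp+o(1))k^2\log k$. Offline, \citet{HK} exhibited a fixed family of $(1-o(1))k!$ patterns that are all present, with high probability, among the first $20k^2$ observations. For almost all patterns, hindsight is thus worth a factor of order $\log k$.

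Two questions remain open. The first concerns smaller families. Theorem \ref{th:bounds} covers families of size $k^{(1-o(1))k}$, while for a family of size $e^{O(k)}$ the greedy rule with fixed intervals and a union bound give time $O(k^2)$. It would be useful to know the largest online time among families of size $k^{\gamma k}$ with $0<\gamma<1$. Such a family can concentrate its variety on some of the entries, so it is not clear that the answer is linear in $\gamma$.

The second question concerns the error term. Our proofs keep $\rho$ fixed, and they do not identify the order of $u_k-c_+k^2\log k$. For the increasing pattern, \citet{AWX} obtain a logarithmic optimality gap from a residual that decays with the number of remaining observations. A similar refinement of \eqref{eq:residual}, together with a sharper count in Proposition \ref{pr:crowded}, might give the second term of $u_k$.

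\end{document}
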